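\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Monogenic algebras and non-commuting sets]{Maximal monogenic algebras and the non-commuting graphs of finite general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega(\GL_n(q))$ be the largest size of a pairwise non-commuting subset of $\GL_n(q)$. Azad, Iranmanesh, Praeger and Spiga bounded $q^n\omega(\GL_n(q))/|\GL_n(q)|$ above and below by positive constants. We prove that, for every $q$, this ratio converges as $n\to\infty$, and we find the rate of convergence.

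We also give a product formula for the number $N_n(q)$ of centralisers of cyclic matrices, and show that $\omega(\GL_n(q))=N_n(q)$ if and only if $n\leq q+1$. For all other $n$ and $q$, the relative error in this formula is, up to absolute constant factors, $\mu(q)/(q^5\,q!)$, where $\mu(q)$ is the largest size of a partial ovoid of the symplectic quadrangle $W(3,q)$. Similar results hold for coverings of $\GL_n(q)$ by abelian subgroups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Over a large finite field every invertible matrix commutes with an invertible \emph{cyclic} matrix, that is, one whose minimal and characteristic polynomials agree. This fact determines the largest size $\omega(\GL_n(q))$ of a set of pairwise non-commuting elements of $\GL_n(q)$ when $q>n$. For arbitrary $n$ and $q$, Azad, Iranmanesh, Praeger and Spiga~\cite{AIPS} proved that
\begin{equation}\label{eq:old}
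1-q^{-3}-q^{-5}+q^{-6}-q^{-n}\leq \frac{q^n\,\omega(\GL_n(q))}{|\GL_n(q)|}\leq l(q),
\end{equation}
where
$$l(q)=\prod_{j\geq 1}(1-q^{-j})^{-j(j+1)/2-1}=1+2q^{-1}+O(q^{-2}).$$
For $q=2$ these bounds differ by a factor of more than $300$. The paper~\cite{AIPS} closes by asking whether a general theory exists when $q$ is small and $n$ is large.

Here we replace~\eqref{eq:old} by an asymptotic formula for each $q$. We also give an explicit approximation to $\omega(\GL_n(q))$ and find the order of its error for all $n$ and $q$. Let $N_n(q)$ be the number of subgroups of $\GL_n(q)$ that are centralisers of cyclic matrices. Let $\mu(q)$ be the largest number of pairwise non-orthogonal points ($1$-dimensional subspaces) in a non-degenerate $4$-dimensional symplectic space over $\mathbb F_q$. Implied constants are absolute unless a subscript says otherwise.

\begin{theorem}\label{thm:main}
\begin{description}
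\item[$(a)$] For every prime power $q$ there is a constant $c(q)$ such that
$$\frac{\omega(\GL_n(q))}{|\GL_n(q)|}=q^{-n}\left(c(q)+O_q(q^{-n/2})\right),$$
and the error term is not $o(q^{-n/2})$. Moreover $0<c(q)<l(q)$ and
$$c(q)=l(q)-\frac{e+O(q^{-1})}{q!}.$$
\item[$(b)$] $\omega(\GL_n(q))=N_n(q)$ if and only if $n\leq q+1$.
\item[$(c)$] There are absolute constants $a_1,a_2>0$ such that, for every $q$ and every $n\geq q+2$,
$$a_1\frac{\mu(q)}{q^5\,q!}\leq \frac{\omega(\GL_n(q))}{N_n(q)}-1\leq a_2\frac{\mu(q)}{q^5\,q!}.$$
\end{description}
\end{theorem}

The next three subsections describe $N_n(q)$, the correction to it, and the constant $c(q)$ more precisely.

\subsection{Cyclic matrices and the main term}

Let $I_d$ be the number of monic irreducible polynomials of degree $d$ in $\mathbb F_q[t]$ other than $t$, so that $I_1=q-1$. Put $E_r(y)=\sum_{j=0}^r y^j/j!$ and
\begin{equation}\label{eq:Cd}
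C_d(u)=\frac1d\left(\frac{u^d}{1-q^{-d}}+\sum_{m\geq2}\frac{q^{-d(m-1)}u^{dm}}{(1-q^{-d})^2}\right),\qquad \gamma_d=C_d(1).
\end{equation}

\begin{theorem}\label{thm:N}
For every $q$ we have
$$\sum_{n\geq0}\frac{q^nN_n(q)}{|\GL_n(q)|}u^n=\prod_{d\geq1}E_{I_d}(C_d(u)).$$
The coefficients of this series are $1+O(q^{-1})$, and they converge to
$$\nu(q)=\prod_{d\geq1}e^{-1/d}E_{I_d}(\gamma_d)>0.$$
\end{theorem}

\subsection{Partial ovoids and the second term}\label{sec:ovoids}

A set of points as in the definition of $\mu(q)$ is called a \emph{partial ovoid} of $W(3,q)$. It is known that $\mu(q)=q^2+1$ for $q$ even, and Tallini showed that $\mu(q)\leq q^2-q+1$ for $q$ odd; see~\cite{CDPS}. So the relative error in Theorem~\ref{thm:main}~$(c)$ is always $O(q^{-3}/q!)$, and has exactly this order for $q$ even.

For large $q$ the constants can be made explicit. We write $\chi(G)$ for the least number of abelian subgroups that cover a group $G$, so that $\omega(G)\leq\chi(G)$.

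\begin{theorem}\label{thm:second}
As $q\to\infty$, uniformly for $n\geq q+2$, we have
$$(e-1-o(1))\frac{\mu(q)}{q^5\,q!}\leq \frac{\omega(\GL_n(q))}{N_n(q)}-1\leq (e+o(1))\frac{\mu(q)}{q^5\,q!}$$
and
$$\frac{\chi(\GL_n(q))}{N_n(q)}-1=\frac{e+O(q^{-1})}{q^3\,q!}.$$
\end{theorem}

We do not obtain a closed formula for $c(q)$, or for $\omega(\GL_n(q))$ in the range $n\geq q+2$. By Theorem~\ref{thm:second}, a formula for the single dimension $n=q+2$ would already determine the order of magnitude of $\mu(q)$. As far as we know, that is an open problem for odd $q$.

\subsection{A fixed field and the limit}

Theorem~\ref{thm:main}~$(a)$ comes from the analytic behaviour of
$$\Omega(u)=\sum_{n\geq0}\frac{q^n\,\omega(\GL_n(q))}{|\GL_n(q)|}u^n.$$

\begin{theorem}\label{thm:mero}
For every $q$, the series $\Omega(u)$ extends to a meromorphic function on the disk $|u|<q$. Its poles are simple, and each of them satisfies $u^m=q^{m-1}$ for some $m\geq1$. Each of the real points $u=q^{1-1/m}$ is a pole. The same holds with $\chi$ in place of $\omega$.
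\end{theorem}

Table~\ref{table:1} compares our bounds for $c(q)$ with $l(q)$ for the smallest fields. We also show that for $q=2$ the upper bound in~\eqref{eq:old} can be replaced by $7$, for every $n$.

\begin{table}[!h]
\[\begin{array}{|c|c|c|c|}\hline
q&\nu(q)&\text{bounds for }c(q)&l(q)\\\hline
2&3.588\ldots&3.71<c(2)<4.11&278.98\ldots\\
3&3.091\ldots&3.09<c(3)<3.13&6.06\ldots\\
4&2.390\ldots&2.390<c(4)<2.394&2.74\ldots\\\hline
\end{array}\]
\caption{}\label{table:1}
\end{table}

\subsection{Earlier work on non-commuting graphs}

The number $\omega(G)$ is the clique number of the \emph{non-commuting graph} of $G$. Answering a question of Erd\H{o}s, Neumann~\cite{Neumann} showed that this graph has no infinite clique precisely when the centre of $G$ has finite index. Pyber~\cite{Pyber} bounded that index exponentially in $\omega(G)$. Brown~\cite{Brown1,Brown2} studied $\omega$ and $\chi$ for symmetric groups, and Barrantes, Gill and Ram\'irez~\cite{BGR} did so for alternating groups. From this line of work we take the idea of removing the abelian centralisers and examining the connected components of what is left of the commuting graph.

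For general linear groups, the cases $n=2$ and $n=3$ were studied in~\cite{AAM} and~\cite{AP}. In~\cite{AIPS} the group $\GL_n(q)$ is covered by a family $\mathcal A_n(q)$ of abelian subgroups. This gives the upper bound in~\eqref{eq:old}, and the exact value of $\omega(\GL_n(q))$ for $q>n$ and for $q=n>2$. We know of no later improvement of these results. The family $\mathcal A_n(q)$ and its generating function serve as majorants in our proofs.

Our linear algebra is close to that of Britnell and Wildon~\cite{BW}, who analysed commuting matrices over finite fields through their class types. Matrices with minimal centralisers were classified over sufficiently large fields in~\cite{DGKO}. Commuting graphs whose vertices are singly generated subalgebras also appear in~\cite{BKS}.

\subsection{Structure of the paper}

Theorem~\ref{thm:N} is proved in Section~\ref{sec:algebras}. In Section~\ref{sec:graph} we pass to a graph of subalgebras and prove Theorem~\ref{thm:main}~$(b)$. Sections~\ref{sec:lower} and~\ref{sec:upper} construct independent sets and clique coverings of this graph. Theorem~\ref{thm:mero} is proved in Section~\ref{sec:gf}, and Theorem~\ref{thm:second} in Section~\ref{sec:uniform}. In Section~\ref{sec:constant} we deduce Parts~$(a)$ and~$(c)$ of Theorem~\ref{thm:main} and the numerical bounds.

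\section{Monogenic algebras: Proof of Theorem~\ref{thm:N}}\label{sec:algebras}

Let $k=\mathbb F_q$ and let $V$ be a $k$-vector space of dimension $n$. All subalgebras of $\End(V)$ contain the identity. A commutative subalgebra $A$ is a product $A_1\times\cdots\times A_r$ of local algebras, and correspondingly $V=V_1\oplus\cdots\oplus V_r$ with $A_i\subseteq\End(V_i)$. We call the pairs $(V_i,A_i)$, or just the spaces $V_i$, the \emph{blocks} of $A$. The \emph{dimension} of a block is $\dim_kV_i$, and its \emph{degree} is the degree $d$ of the residue field of $A_i$ over $k$. The set $K=\{a\in A_i\mid a^{q^d}=a\}$ is a field of order $q^d$ that contains every subfield of $A_i$. We call it the \emph{coefficient field}.

We say that $A$ is \emph{monogenic} if $A=k[g]$ for some $g\in\GL(V)$. The following lemma is standard; compare~\cite[Section~2]{BW}.

\begin{lemma}\label{lemma:monogenic}
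A commutative local subalgebra with coefficient field $K$ is monogenic if and only if it equals $K[x]$ for some nilpotent $x$. A commutative subalgebra is monogenic if and only if its blocks are monogenic and, for each $d$, at most $I_d$ of them have degree $d$.
\end{lemma}
\begin{proof}
A subalgebra is monogenic exactly when it is isomorphic to $k[t]/(\prod_if_i^{m_i})$, for distinct monic irreducible polynomials $f_i\neq t$. For any irreducible $f$ of degree $d$ we have $k[t]/(f^m)\cong\mathbb F_{q^d}[x]/(x^m)$. Since $I_d\geq1$, both assertions follow from the Chinese Remainder Theorem.
\end{proof}

The \emph{type} of a monogenic block $(W,K[x])$ is the partition given by the Jordan form of $x$ as a $K$-linear map. Any other choice of $x$ is a multiple of $x$ by a unit of $K[x]$, so the type is well defined. A block is \emph{cyclic} if it is monogenic and its type has one part. In that case $W$ is free of rank one over $K[x]$, so $K[x]$ is its own centraliser in $\End(W)$.

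\begin{remark}\label{rm:blocks}
Let $A\subseteq R$ be commutative subalgebras of $\End(V)$. Since $R$ contains the idempotents of $A$, a block of $A$ of degree $d$ is a direct sum of blocks of $R$, and their degrees are multiples of $d$. A cyclic block of $A$ is self-centralising, so it is a block of $R$, with the same algebra. Note also that a block with an invariant $1$-dimensional subspace has degree $1$.
\end{remark}

The \emph{series} of a sequence $(s_n)$ is $\sum_ns_n(qu)^n/|\GL_n(q)|$. The series of a class of structures on vector spaces is obtained by letting $s_n$ be the number of structures on $k^n$. Now $k^{a+b}$ has $|\GL_{a+b}(q)|/(|\GL_a(q)||\GL_b(q)|)$ ordered decompositions into summands of dimensions $a$ and $b$. So choosing a decomposition and a structure on each summand multiplies the series. In particular, if a class has series $S$ with $S(0)=0$, then unordered decompositions into $j$ summands, each with a structure from the class, have series $S^j/j!$.

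For a partition $\lambda$, let $m_i$ be the number of parts equal to $i$, and put
$$\delta(\lambda)=\lambda_1-1+2\sum_i(i-1)\lambda_i.$$
Write $\varphi_m(y)=(1-y)\cdots(1-y^m)$. Define $w_{(1)}(Q)=(1-Q^{-1})^{-1}$ and
\begin{equation}\label{eq:w}
w_\lambda(Q)=\frac{Q^{-\delta(\lambda)}}{(1-Q^{-1})\prod_i\varphi_{m_i}(Q^{-1})}\qquad\text{if }\lambda_1\geq2.
\end{equation}

\begin{lemma}\label{lemma:count}
Suppose that $\lambda=(1)$ or $\lambda_1\geq2$. The local monogenic algebras of degree $d$ and type $\lambda$ have series $d^{-1}w_\lambda(q^d)u^{d|\lambda|}$. In particular, the cyclic blocks of degree $d$ have series $C_d(u)$.
\end{lemma}
\begin{proof}
Put $Q=q^d$ and $m=|\lambda|$. There are $|\GL_{dm}(q)|/(d|\GL_m(Q)|)$ choices for the field $K\subseteq\End(k^{dm})$. By~\cite[II~(1.6)]{Macdonald}, the centraliser in $\GL_m(Q)$ of a nilpotent matrix $x$ of type $\lambda$ has order $Q^{m+2\sum_i(i-1)\lambda_i}\prod_i\varphi_{m_i}(Q^{-1})$. Finally, each algebra $K[x]$ arises from $(1-Q^{-1})Q^{\lambda_1-1}$ choices of $x$ if $\lambda_1\geq2$, and from one choice if $\lambda=(1)$. Combining these counts gives the formula.
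\end{proof}

We now fix some notation for power series. We write $f\preceq g$ if each coefficient of $f$ is at most the corresponding coefficient of $g$. The sum $\|f\|$ of the absolute values of the coefficients is a submultiplicative norm. In an identity between power series, $O(\varepsilon)$ denotes a series of norm $O(\varepsilon)$. If $\|f\|<\infty$, then the coefficients of $f/(1-u)$ are bounded in absolute value by $\|f\|$ and converge to $f(1)$. Estimating the tail of the exponential series gives
\begin{equation}\label{eq:tail}
\|e^{-f}E_{r-1}(f)-1\|\leq e^{2\|f\|}\|f\|^r/r!,
\end{equation}
and this includes the case where $f$ is a complex number.

From~\eqref{eq:Cd} we get
$$\gamma_d=\frac1d\left(\frac{q^d}{q^d-1}+\frac{q^{2d}}{(q^d-1)^3}\right).$$
Hence $\gamma_1=1+2q^{-1}+O(q^{-2})$ and $\gamma_d<1$ for $d\geq2$. Also, $C_d-u^d/d$ has non-negative coefficients and norm $O(q^{-d})$.

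The number of non-zero elements that generate $\mathbb F_{q^d}$ over $k$ is $dI_d$. For $d\geq2$, at most $\sum_{1\leq j\leq d/2}q^j\leq q^d/2$ elements lie in proper subfields containing $k$. Therefore
\begin{equation}\label{eq:Id}
I_d\geq\frac{q^d}{2d}\quad(d\geq1),\qquad\text{and so}\qquad\sum_{d\geq2}\frac1{I_d!}=O(2^{-q^2/4}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
An element $g\in\GL(V)$ is a cyclic matrix exactly when all blocks of $k[g]$ are cyclic. Its centraliser is then the unit group of $k[g]$, which spans $k[g]$. So $N_n(q)$ counts the monogenic algebras whose blocks are all cyclic, and the product formula follows from Lemmas~\ref{lemma:monogenic} and~\ref{lemma:count}.

Write $e^{-u^d/d}E_{I_d}(C_d)=e^{C_d-u^d/d}\cdot e^{-C_d}E_{I_d}(C_d)$. By~\eqref{eq:tail} and~\eqref{eq:Id},
\begin{equation}\label{eq:norms}
e^{-u}E_{I_1}(C_1)=1+O(q^{-1}),\qquad \prod_{d\geq2}e^{-u^d/d}E_{I_d}(C_d)=1+O(q^{-2}),
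\end{equation}
and the product converges absolutely in norm. Since $\prod_{d\geq1}e^{-u^d/d}=1-u$, the series of $N_n(q)$ is $f/(1-u)$, where $f=1+O(q^{-1})$ and $f(1)=\nu(q)>0$.
\end{proof}

\section{The graph $\Gamma(V)$ and the range $n\leq q+1$}\label{sec:graph}

If $g\in k[h]$, then the centraliser of $h$ lies in that of $g$. This suggests keeping only the largest monogenic algebras.

\begin{definition}
The vertices of $\Gamma(V)$ are the monogenic subalgebras of $\End(V)$ that are maximal, under inclusion, among monogenic subalgebras. Two distinct vertices are adjacent if they commute elementwise. A vertex is \emph{cyclic} if all its blocks are cyclic. A degree $d$ is \emph{saturated} for a vertex $A$ if $A$ has exactly $I_d$ blocks of degree $d$.
\end{definition}

We denote by $\alpha$ the independence number of a graph, and by $\theta$ the least number of cliques that cover its vertices.

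\begin{lemma}\label{lemma:graph}
$\omega(\GL(V))=\alpha(\Gamma(V))$ and $\chi(\GL(V))=\theta(\Gamma(V))$.
\end{lemma}
\begin{proof}
Every element of $\GL(V)$ lies in a vertex, and vertices containing two non-commuting elements are distinct and non-adjacent. Conversely, generators of distinct non-adjacent vertices do not commute. This proves the first equality. A clique generates a commutative algebra, whose unit group is abelian. Conversely, the vertices with a generator in a given abelian subgroup form a clique. This proves the second.
\end{proof}

The next lemma is our main use of maximality.

\begin{lemma}\label{lemma:replace}
Let $A$ be a vertex, and let $V=W\oplus W'$ be an $A$-invariant decomposition with $W\neq0$. Suppose that $A|_W$ lies in a local monogenic algebra $B\subseteq\End(W)$ whose degree is not saturated for $A$. Then $(W,B)$ is a cyclic block of $A$.
\end{lemma}
\begin{proof}
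The algebra $A|_{W'}$ is a monogenic quotient of $A$, so it has no more blocks of any degree than $A$ has. By Lemma~\ref{lemma:monogenic}, $B\times A|_{W'}$ is monogenic. It contains $A$, so it equals $A$, and $(W,B)$ is a block of $A$. Now apply the same argument to an indecomposable summand $W_0$ of the $B$-module $W$ and to the algebra $B|_{W_0}$. It shows that $W_0$ is a block of $A$. Thus $W=W_0$ and the block is cyclic.
\end{proof}

Let $\Lambda$ be the set of partitions whose largest and smallest parts differ by at least $2$. The smallest member of $\Lambda$ is $(3,1)$. Recall that, for $1\leq\ell\leq m$, the $\ell$th power of a nilpotent Jordan block of size $m$ has as its type the unique partition of $m$ into $\ell$ parts that is not in $\Lambda$.

\begin{lemma}\label{lemma:necessary}
If a vertex $A$ has a non-cyclic block of degree $d$ and type $\lambda$, then $d$ is saturated for $A$ and $\lambda\in\Lambda$.
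\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{lemma:replace}. Let the block be $(W,K[x])$, and let $\lambda$ have $\ell\geq2$ parts. If $\lambda\notin\Lambda$, then $x=y^\ell$ for a $K$-linear nilpotent map $y$ with a single Jordan block. Replacing $K[x]$ by $K[y]$ gives a larger monogenic algebra, a contradiction.
\end{proof}

Part~$(ii)$ of the following lemma extends the examples in $\GL_4(2)$ and $\GL_{2q-1}(q)$ given in~\cite[Section~3]{AIPS}.

\begin{lemma}\label{lemma:sufficient}
Let $A$ be a monogenic subalgebra of $\End(V)$.
\begin{description}
\item[$(i)$] If all blocks of $A$ are cyclic, then $A$ is an isolated vertex of $\Gamma(V)$.
\item[$(ii)$] Suppose that $A$ has $q-1$ blocks of degree $1$, that one of them has type $(a,1)$ with $a\geq3$, and that every other block of $A$ is cyclic. Then $A$ is a vertex.
\end{description}
\end{lemma}
\begin{proof}
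In~$(i)$, the algebra $A$ is its own centraliser, and the assertion follows.

For~$(ii)$, let $(W,k[x])$ be the block of type $(a,1)$, and let $B\supseteq A$ be monogenic. By Remark~\ref{rm:blocks}, the other blocks of $A$ are blocks of $B$. Suppose that $W$ is not a block of $B$. Then it is the sum of two blocks of $B$, on which $x$ has types $(a)$ and $(1)$. In each of them the kernel of $x$ is a $B$-invariant $1$-dimensional subspace. So $B$ has $q$ blocks of degree $1$, which is impossible.

Hence $W$ is a block of $B$, and it has degree $1$ because $\im x^{a-1}$ is $B$-invariant. Write $B|_W=k[y]$ with $y$ nilpotent, so that $x$ is a unit multiple of $y^j$ for some $j\geq1$. If $j\geq2$, then $\ker y$ is a proper subspace of the $2$-dimensional space $\ker x$. Then $y$ has a single Jordan block, and the type of $x$ is not in $\Lambda$, a contradiction. So $j=1$ and $B=A$.
\end{proof}

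The next corollary contains Theorem~\ref{thm:main}~$(b)$.

\begin{corollary}\label{cor:range}
If $n\leq q+1$, then $\chi(\GL_n(q))=\omega(\GL_n(q))=N_n(q)$. If $n\geq q+2$, then $\omega(\GL_n(q))>N_n(q)$.
\end{corollary}
\begin{proof}
There are $N_n(q)$ cyclic vertices and they are isolated. By Lemma~\ref{lemma:graph}, it suffices to show that a non-cyclic vertex exists if and only if $n\geq q+2$. If a vertex has a non-cyclic block of degree $d$, then Lemma~\ref{lemma:necessary} gives $n\geq d(I_d-1)+4d$. This is at least $q+2$, because $dI_d\geq q-1$. Conversely, if $n\geq q+2$, apply Lemma~\ref{lemma:sufficient}~$(ii)$ with one block of type $(n-q+1,1)$ and $q-2$ blocks of dimension $1$.
\end{proof}

\section{Lower bound: blocks of type $(3,1)$}\label{sec:lower}

Call a vertex \emph{special} if it has exactly one non-cyclic block, and this block has degree $1$ and type $(3,1)$. By Lemmas~\ref{lemma:necessary} and~\ref{lemma:sufficient}, a monogenic algebra with blocks of this kind is a vertex exactly when it has $q-2$ cyclic blocks of degree $1$. Let $\Sigma$ be the subgraph of $\Gamma(V)$ induced on the special vertices.

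Let $A$ be special, with non-cyclic block $(W,k[x])$ and $1$-dimensional blocks $L_1,\ldots,L_r$, where $0\leq r\leq q-2$. Put $V'=W\oplus L_1\oplus\cdots\oplus L_r$, and regard $x$ as an endomorphism of $V'$ that vanishes on each $L_i$. Then $P=\im x^2$ has dimension $1$, and $H=\ker x^2$ is a hyperplane of $V'$ containing $P$ and each $L_i$. Neither depends on the choice of $x$. Put $U=H/P$ and $Y=(W\cap H)/P$, and let $\bar L_i$ be the image of $L_i$ in $U$.

\begin{definition}
The \emph{frame} of $A$ consists of $W$, $P$, $H$ and all the cyclic blocks of $A$. The \emph{base} of $A$ consists of $V'$, $P$, $H$ and the cyclic blocks of dimension greater than $1$. The \emph{shadow} of $A$ is the decomposition $U=Y\oplus\bar L_1\oplus\cdots\oplus\bar L_r$, with the $\bar L_i$ unordered. We call $A$, and its frame, \emph{plain} if there is no block of degree $1$ and dimension $3$.
\end{definition}

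The frame determines the base and the shadow. Given a base, fix basis vectors of $P$ and of $V'/H$, and put
$$\mathfrak h=\{y\in\End(V')\mid yV'\subseteq H,\ yH\subseteq P,\ yP=0\}.$$
An element of $\mathfrak h$ induces maps $V'/H\to U$ and $U\to P$, that is, a pair $(v,\psi)\in U\oplus U^*$. The resulting map $\mathfrak h\to U\oplus U^*$ is surjective. Its kernel is spanned by the element $z$ that vanishes on $H$ and takes the basis vector of $V'/H$ to that of $P$. If $y$ and $y'$ correspond to $(v,\psi)$ and $(v',\psi')$, then $yy'=\psi(v')z$. So $y$ and $y'$ commute exactly when their images are orthogonal for the symplectic form $\psi(v')-\psi'(v)$.

For a shadow $\sigma$, let $X_\sigma=Y\oplus Y^*$, where $Y^*$ is identified with the annihilator of $\bar L_1+\cdots+\bar L_r$ in $U^*$. This is a non-degenerate symplectic space of dimension $4$. Call a point $\langle(v,\psi)\rangle$ of $X_\sigma$ \emph{admissible} if $\psi(v)\neq0$. There are $q^3-q$ admissible points.

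The vertices with a given frame come from the elements $x\in\mathfrak h$ that preserve $W$, vanish on each $L_i$ and satisfy $x^2\neq0$. For such $x$, the algebra $k[x]\subseteq\End(W)$ is spanned by $1,x,z$. This proves the following.

\begin{lemma}\label{lemma:frame}
The vertices with a given frame of shadow $\sigma$ correspond bijectively to the admissible points of $X_\sigma$. Two of them are adjacent exactly when their points are orthogonal.
\end{lemma}

Vertices with different frames can also be adjacent. To describe this, define the \emph{label} of a pair $(\sigma,\pi)$, where $\pi=\langle(v,\psi)\rangle$ is an admissible point of $X_\sigma$, to be
$$(\pi,\{\bar L_0,\bar L_1,\ldots,\bar L_r\}),\qquad\text{where }\bar L_0=Y\cap\ker\psi.$$
Here $\ker\psi=\bar L_0\oplus\cdots\oplus\bar L_r$. Each label comes from exactly $r+1$ pairs $(\sigma,\pi)$. Their shadows are distinct, and have $2$-dimensional summands $\langle v\rangle\oplus\bar L_i$ for $0\leq i\leq r$. The label of a vertex is that of its shadow and its point.

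\begin{lemma}\label{lemma:adjacent}
Adjacent plain vertices have the same base. They have either the same frame, or the same label and different shadows.
\end{lemma}
\begin{proof}
Let $A$ and $B$ be the vertices, with non-cyclic blocks $(W,k[x])$ and $(W',k[x'])$, and let $R$ be the commutative algebra that they generate. We use Remark~\ref{rm:blocks} throughout.

Suppose first that $W$ is a block of $R$. It has degree $1$, since $P$ is $R$-invariant. It is not a cyclic block of $B$, for otherwise replacing $k[x]$ by $B|_W$ would contradict the maximality of $A$. So $W\subseteq W'$, whence $W=W'$, and the remaining blocks of $R$ are the cyclic blocks of both $A$ and $B$. Inside $W$, the nilpotent map $x'$ preserves the two complete flags
$$P\subset\ker x\subset\ker x^2\subset W\qquad\text{and}\qquad P\subset\im x\subset\ker x^2\subset W.$$
So it kills $P$, maps $W$ into $\ker x^2$, and maps $\ker x^2$ into $\ker x\cap\im x=P$. Thus $x'\in\mathfrak h$, the map $x'^2$ is a non-zero multiple of $x^2$, and the frames agree.

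By symmetry, we may now suppose that neither $W$ nor $W'$ is a block of $R$. Then $W=T\oplus L_0$, where $T$ and $L_0$ are blocks of $R$ on which $x$ has types $(3)$ and $(1)$. In particular $R|_T=k[x|_T]$. The $1$-dimensional blocks of $R$ are $L_0,\ldots,L_r$. Since $A$ is plain, $T$ is the only block of $R$ of degree $1$ and dimension $3$.

The same argument for $B$ gives $W'=T\oplus L_i$ for some $i$, and $k[x'|_T]=R|_T$. Both $x$ and $x'$ vanish on $L_0,\ldots,L_r$, so $x'=ax+bx^2$ with $a\neq0$. Hence $A$ and $B$ have the same base and the same point $\langle(v,\psi)\rangle$. Also $i\neq0$, because $A\neq B$, so their shadows differ. Finally, $L_0\subseteq W\cap\ker x$ and $L_0\neq P$, so the image of $L_0$ in $U$ is $Y\cap\ker\psi$. The corresponding statement holds for $L_i$ and $B$. Therefore the labels agree.
\end{proof}

\begin{proposition}\label{prop:special}
Let $f_n$ be the number of frames on $V$ and let $f_n^\circ$ be the number of plain ones. Then
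$$(1-e^{-1})\frac{q^2-q}{q^2+1}\,\mu(q)f_n^\circ\leq\alpha(\Sigma)\leq\mu(q)f_n$$
and
$$(q^2-q)f_n^\circ\leq\theta(\Sigma)\leq(q^2-1)f_n.$$
\end{proposition}
\begin{proof}
The upper bound for $\alpha(\Sigma)$ follows from Lemma~\ref{lemma:frame}. Next, fix $0\neq\psi\in Y^*$ and $0\neq a\in k$. The points $\langle(v,\psi)\rangle$ with $\psi(v)=a$ are pairwise orthogonal. Taking one $\psi$ from each of the $q+1$ points of $Y^*$, we cover the admissible points by $q^2-1$ such sets. This gives the upper bound for $\theta(\Sigma)$.

Consider a clique of plain vertices. If they share a frame, their points lie in a totally isotropic subspace of $X_\sigma$, so there are at most $q+1$ of them. Otherwise two of them have different frames, and every member of the clique differs in frame from one of these two. By Lemma~\ref{lemma:adjacent}, all members then have the same label. So they have the same point, hence distinct frames, and hence distinct shadows. The clique then has at most $r+1\leq q-1$ members. As there are $(q^3-q)f_n^\circ$ plain vertices, the lower bound for $\theta(\Sigma)$ follows.

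It remains to construct an independent set of plain vertices. By Lemma~\ref{lemma:adjacent}, we may do this for one base at a time. Let $S$ be the number of shadows for this base. The stabiliser of $P$ and $H$ in $\GL(V')$ induces $\GL(U)$ on $U$, so each shadow comes from the same number $b$ of frames.

For each shadow $\sigma$, independently, let $O_\sigma$ be the image of a partial ovoid of size $\mu(q)$ in $X_\sigma$ under a uniformly random isometry. The symplectic group is transitive on points, so each point of $X_\sigma$ lies in $O_\sigma$ with probability
$$p=\frac{\mu(q)}{(q+1)(q^2+1)}\leq\frac1{q+1}.$$
Say that a label is \emph{hit} if it comes from a pair $(\sigma,\pi)$ with $\pi\in O_\sigma$. Since $(r+1)p\leq1$, a given label is hit with probability
$$1-(1-p)^{r+1}\geq1-e^{-(r+1)p}\geq(1-e^{-1})(r+1)p.$$
There are $S(q^3-q)/(r+1)$ labels. So for some choice of the sets $O_\sigma$, at least $(1-e^{-1})p(q^3-q)S$ labels are hit.

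For each label that is hit, select one pair $(\sigma,\pi)$ with that label and with $\pi\in O_\sigma$, and take the $b$ vertices with shadow $\sigma$ and point $\pi$. Two of the chosen vertices with the same frame have non-orthogonal points. Two with the same label have the same shadow. By Lemmas~\ref{lemma:frame} and~\ref{lemma:adjacent}, the chosen set is independent. The base has $bS$ frames, and $p(q^3-q)=\mu(q)(q^2-q)/(q^2+1)$. Summing over the bases completes the proof.
\end{proof}

Each frame belongs to $q^3-q$ special vertices. So, by Lemma~\ref{lemma:count}, the series of $(f_n)$ is
\begin{equation}\label{eq:frames}
\kappa u^4\,\frac{C_1^{\,q-2}}{(q-2)!}\prod_{d\geq2}E_{I_d}(C_d),\qquad
\kappa=\frac{w_{(3,1)}(q)}{q^3-q}=\frac1{q^2(q-1)^3(q^2-1)}.
\end{equation}
The series of $(f_n^\circ)$ is obtained by deleting the term in $u^3$ from $C_1$.

\section{Upper bound: two coverings by cliques}\label{sec:upper}

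Our first covering is that of~\cite{AIPS}, expressed in terms of algebras. Put $F(u)=\exp(\sum_{d\geq1}C_d(u))$. Expanding the denominators in~\eqref{eq:Cd} as geometric series gives
\begin{equation}\label{eq:F}
F(u)=\prod_{i\geq0}(1-q^{-i}u)^{-1}\prod_{m\geq2}\prod_{i,j\geq0}(1-q^{-(i+j+m-1)}u^m)^{-1}.
\end{equation}
This is the product found in~\cite[Section~6]{AIPS}, with $t=qu$. The series $(1-u)F(u)=\exp(\sum_d(C_d-u^d/d))$ has non-negative coefficients, and by~\eqref{eq:F} its value at $u=1$ is $l(q)$. Hence
\begin{equation}\label{eq:l}
l(q)=\prod_{d\geq1}e^{\gamma_d-1/d},
\end{equation}
and all coefficients of $F$ are at most $l(q)$.

\begin{lemma}\label{lemma:coarse}
Let $s\geq1$. The vertices for which $s$ is saturated can be covered by a family of cliques whose series is coefficientwise at most
$$\left(e^{C_s}-E_{I_s-1}(C_s)\right)\prod_{d\neq s}e^{C_d}\preceq\frac{C_s^{\,I_s}}{I_s!}\prod_{d\geq1}e^{C_d}.$$
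For those of these vertices that have no block of degree greater than $s$, the factors with $d>s$ may be omitted from both products.
\end{lemma}
\begin{proof}
Given such a vertex $A$, write $V$ as a direct sum of indecomposable $A$-modules $W_i$, and put $B=\prod_iA|_{W_i}$. Then $B$ is a commutative algebra containing $A$, and its blocks are cyclic. The same degrees occur in $A$ and $B$, and $B$ has at least $I_s$ blocks of degree $s$. The vertices contained in a given $B$ form a clique. The left-hand side is the series of the algebras with only cyclic blocks, at least $I_s$ of which have degree $s$, and the factor indexed by $d$ accounts for the blocks of degree $d$.
\end{proof}

The second covering is finer. We partition the local monogenic algebras on a space $W$ with type in $\Lambda$ into sets of pairwise commuting algebras, which we call \emph{bundles}. An algebra whose type is not of the form $(a,1)$ is a bundle on its own. The remaining bundles are given by the next lemma.

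\begin{lemma}\label{lemma:bundles}
For $a\geq3$, the local monogenic algebras on $W$ of degree $d$ and type $(a,1)$ can be partitioned into sets of at least $q^d$ pairwise commuting algebras.
\end{lemma}
\begin{proof}
Given such an algebra $K[x]$, let $J$ be the space of $K$-linear maps that vanish on $\ker x^{a-1}$ and have image in $\ker x$. It depends only on $K[x]$ and has dimension $2$ over $K$. Since $xJ=Jx=J^2=0$, the algebra $K[x]+J$ is commutative. We partition by the fibres of the map $K[x]\mapsto K[x]+J$.

For $y\in J$ we have $(x+y)^j=x^j$ for $j\geq2$, and $\ker x\subseteq\ker(x+y)$. So $x+y$ has type $(a,1)$ and gives the same space $J$, and $K[x+y]$ lies in the same fibre as $K[x]$. Moreover $K[x+y]\cap J=Kx^{a-1}$. So distinct cosets of $Kx^{a-1}$ in $J$ give distinct algebras, and the fibre has at least $q^d$ members.
\end{proof}

Put $w'_\lambda(Q)=Q^{-1}w_\lambda(Q)$ if $\lambda$ has the form $(a,1)$, and $w'_\lambda(Q)=w_\lambda(Q)$ otherwise. The series of the bundles of degree $d$ is then coefficientwise at most
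$$Z_d(u)=\frac1d\sum_{\lambda\in\Lambda}w'_\lambda(q^d)u^{d|\lambda|}.$$

\begin{lemma}\label{lemma:Z}
$Z_d(1)<d^{-1}(q^d-1)^{-5}$.
\end{lemma}
\begin{proof}
Put $Q=q^d$. We must show that $(Q-1)^5\sum_{\lambda\in\Lambda}w'_\lambda(Q)<1$. By~\eqref{eq:w},
$$\sum_{a\geq b+2}w_{(a,b)}(Q)=Q^{3-3b}(Q-1)^{-4}.$$
So the partitions with two parts contribute $1-Q^{-1}+(Q^2+Q+1)^{-1}$, which is less than $1-1/(2Q)$.

Now let $\lambda\in\Lambda$ have $\ell\geq3$ parts. Then $\delta(\lambda)\geq8$. Since $\varphi_m(Q^{-1})\geq(1-Q^{-1})^m$, we get
$$w_\lambda(Q)\leq(1-Q^{-1})^{-\ell-1}Q^{-\delta(\lambda)}\leq\frac{16}{Q^4(Q-1)^4}\,2^{\ell+1-\delta(\lambda)}.$$
Each column of height $j$ in the diagram of $\lambda$ contributes $j^2-j+1$ to $\delta(\lambda)+1$. The diagram has at least one column of height $\ell$ and at least two shorter columns. Hence the sum of $2^{\ell+1-\delta(\lambda)}$ over all these $\lambda$ is at most
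$$\left(\sum_{\ell\geq3}\frac{2^{\ell+2}}{2^{\ell^2-\ell+1}-1}\right)\left(\prod_{j\geq1}\frac{1}{1-2^{-(j^2-j+1)}}-\frac32\right)<0.26\cdot0.81<\frac14.$$
These partitions therefore contribute less than $4(Q-1)/Q^4\leq1/(2Q)$.
\end{proof}

Call two vertices \emph{equivalent} if they decompose $V$ into the same blocks and, on each block, their algebras are equal or lie in the same bundle. Each equivalence class is a clique. By Lemma~\ref{lemma:necessary}, in each degree $d$ a class has either fewer than $I_d$ blocks, all cyclic, or exactly $I_d$ blocks, each carrying a cyclic algebra or a bundle. Counting the classes and applying Lemma~\ref{lemma:graph} gives an explicit upper bound for all $n$ and $q$.

\begin{proposition}\label{prop:upper}
We have
$$\sum_{n\geq0}\frac{q^n\chi(\GL_n(q))}{|\GL_n(q)|}u^n\preceq\prod_{d\geq1}\left(E_{I_d-1}(C_d)+\frac{(C_d+Z_d)^{I_d}}{I_d!}\right).$$
\end{proposition}

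\section{A generating function: Proof of Theorem~\ref{thm:mero}}\label{sec:gf}

Define the \emph{level} of a vertex to be its largest saturated degree, or $0$ if no degree is saturated. We show that the level, and all blocks of degree above the level, are constant on each connected component of $\Gamma(V)$.

\begin{lemma}\label{lemma:level}
Let $A$ and $B$ be adjacent vertices, and let $R$ be the algebra that they generate. Then $A$ and $B$ have the same level $s$. Moreover $A$, $B$ and $R$ have the same blocks of degree greater than $s$, and these blocks are cyclic.
\end{lemma}
\begin{proof}
Let $s$ be the level of $A$, and let $W$ be a block of $R$ of degree $d>s$, with coefficient field $K$. The algebra $A|_W$ is monogenic, and it is local because it lies in $R|_W$. So $A|_W=K_0[x]$, with $K_0\subseteq K$ and $x$ nilpotent. Now $K[x]$ is a local monogenic algebra of degree $d$ containing $A|_W$. By Lemma~\ref{lemma:replace}, $(W,K[x])$ is a cyclic block of $A$, and then $R|_W=K[x]$. Conversely, a block of $A$ of degree greater than $s$ is cyclic by Lemma~\ref{lemma:necessary}, so it is a block of $R$. Thus $A$ and $R$ have the same blocks of degree greater than $s$. The analogous statement holds for $B$ and its level $s'$.

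Suppose that $s'>s$. Each of the $I_{s'}$ blocks of $B$ of degree $s'$ contains a block of $R$, whose degree is a multiple of $s'$. This degree cannot exceed $s'$, since a block of $R$ of larger degree is a block of $B$ of that same degree. So $R$ has at least $I_{s'}$ blocks of degree $s'$. As $s'>s$, these are all blocks of $A$. Then $s'$ is saturated for $A$, a contradiction. By symmetry, $s=s'$.
\end{proof}

For $s\geq1$, let $\Gamma_s(V)$ be the subgraph of $\Gamma(V)$ induced on the vertices of level $s$ that have no block of degree greater than $s$. Let $\Omega_s(u)$ be the series of the numbers $\alpha(\Gamma_s(k^n))$, and put $\Omega_0=1$. By Lemma~\ref{lemma:coarse}, for $s\geq1$ we have
\begin{equation}\label{eq:Omegas}
\Omega_s\preceq e^{C_1+\cdots+C_{s-1}}\left(e^{C_s}-E_{I_s-1}(C_s)\right)\preceq e^{C_1+\cdots+C_s}\,\frac{C_s^{\,I_s}}{I_s!}.
\end{equation}

\begin{proposition}\label{prop:exact}
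$\displaystyle\Omega(u)=\sum_{s\geq0}\Omega_s(u)\prod_{d>s}E_{I_d-1}(C_d(u))$.
\end{proposition}
\begin{proof}
The vertices of level $0$ are cyclic, hence isolated, and they give the term $s=0$. Now let $s\geq1$. Consider a monogenic algebra $A=A_0\times A_1$ on $V=V_0\oplus V_1$ with the following properties. The blocks of $A_0$ have degree at most $s$, and $I_s$ of them have degree $s$. The blocks of $A_1$ are cyclic of degree greater than $s$, and fewer than $I_d$ of them have degree $d$, for each $d$. Every vertex of level $s$ has this form in exactly one way.

We claim that $A$ is a vertex of $\Gamma(V)$ if and only if $A_0$ is a vertex of $\Gamma(V_0)$. A monogenic algebra containing $A$ has the form $B_0\times A_1$ with $B_0\supseteq A_0$ monogenic, by Remark~\ref{rm:blocks}. So $A$ is maximal if $A_0$ is. Conversely, let $A$ be maximal and let $B_0\supseteq A_0$ be monogenic. By Lemma~\ref{lemma:replace}, a block of $B_0$ of degree greater than $s$ would be a block of $A$ inside $V_0$. So $B_0$ has no such block. Then $B_0\times A_1$ is monogenic by Lemma~\ref{lemma:monogenic}, and therefore $B_0=A_0$. This proves the claim.

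Thus the vertices with given $(s,V_0,V_1,A_1)$ induce a copy of $\Gamma_s(V_0)$. By Lemma~\ref{lemma:level}, adjacent vertices have the same $s$, $V_1$ and $A_1$. They also have the same $V_0$, which is the sum of the remaining blocks of the algebra that they generate. So no edge joins two different copies. The independence number is additive over disjoint unions, and the algebras $A_1$ have series $\prod_{d>s}E_{I_d-1}(C_d)$. The formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mero}]
By Proposition~\ref{prop:exact}, we have $\Omega=Fh$, where
\begin{equation}\label{eq:h}
h(u)=\sum_{s\geq0}\Omega_s\,e^{-(C_1+\cdots+C_s)}\prod_{d>s}e^{-C_d}E_{I_d-1}(C_d).
\end{equation}
Each $C_d$ is analytic for $|u|<q$, and by~\eqref{eq:Omegas} so is each $\Omega_s$. Fix $\rho$ with $1<\rho<q$. By~\eqref{eq:Cd}, there is a constant $M=M(q,\rho)$ such that $C_d(\rho)\leq M\rho^d/d$ for all $d$. For $s\geq1$ put
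$$\varepsilon_s=e^{2(C_1(\rho)+\cdots+C_s(\rho))}\,\frac{C_s(\rho)^{I_s}}{I_s!}.$$
For $|u|\leq\rho$, the inequalities~\eqref{eq:Omegas} and~\eqref{eq:tail} give
$$|\Omega_s\,e^{-(C_1+\cdots+C_s)}|\leq\varepsilon_s\qquad\text{and}\qquad|e^{-C_s}E_{I_s-1}(C_s)-1|\leq\varepsilon_s.$$
Using $r!\geq(r/e)^r$ and~\eqref{eq:Id}, we get, for all large $s$,
$$\frac{C_s(\rho)^{I_s}}{I_s!}\leq\left(2eM(\rho/q)^s\right)^{I_s}\leq e^{-I_s}.$$
Hence $\varepsilon_s\leq\exp(O_{q,\rho}(\rho^s)-q^s/(2s))$, and $\sum_s\varepsilon_s<\infty$. So the products and the sum in~\eqref{eq:h} converge uniformly for $|u|\leq\rho$. Thus $h$ is analytic for $|u|<q$. For real $u$ with $0<u<q$, all terms of~\eqref{eq:h} are non-negative and the first is positive, so $h(u)>0$.

By~\eqref{eq:F}, the function $F$ is meromorphic for $|u|<q$. Its poles in this disk come from the factors $(1-q^{1-m}u^m)^{-1}$ with $m\geq1$. They are simple, because different values of $m$ give poles of different moduli. This proves the theorem for $\omega$. The clique covering number $\theta$ is also additive over disjoint unions, and by Lemma~\ref{lemma:coarse} it satisfies the same bound~\eqref{eq:Omegas}. So the same proof applies to $\chi$.
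\end{proof}

\section{Uniform estimates: Proof of Theorem~\ref{thm:second}}\label{sec:uniform}

In this section $q$ is large and $n\geq q+2$. Recall from Theorem~\ref{thm:N} that $N_n(q)=(1+O(q^{-1}))q^{-n}|\GL_n(q)|$.

\begin{lemma}\label{lemma:fn}
Both $f_n/N_n(q)$ and $f_n^\circ/N_n(q)$ equal $(e+O(q^{-1}))/(q^5\,q!)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:Cd} we have $C_1/u=1+(1+u)/q+O(q^{-2})$, whether or not the term in $u^3$ is deleted from $C_1$. Taking logarithms gives $(C_1/u)^{q-2}=e^{1+u}(1+O(q^{-1}))$. By~\eqref{eq:norms},
$$\prod_{d\geq2}E_{I_d}(C_d)=\frac{e^{-u}}{1-u}\left(1+O(q^{-2})\right).$$
So, by~\eqref{eq:frames}, the series of $(f_n)$ and of $(f_n^\circ)$ both have the form
$$\frac{e\kappa}{(q-2)!}\cdot\frac{u^{q+2}}{1-u}\left(1+O(q^{-1})\right).$$
For $n\geq q+2$, the coefficient of $u^n$ is $(e+O(q^{-1}))\kappa/(q-2)!$. As $\kappa=q^{-7}(1+O(q^{-1}))$, the lemma follows.
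\end{proof}

Let $\Sigma'$ be the subgraph of $\Gamma(V)$ induced on the vertices that are neither cyclic nor special.

\begin{lemma}\label{lemma:rest}
$\theta(\Sigma')/N_n(q)=O(q^{-4}/q!)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:coarse}, the vertices of level at least $2$ are covered by cliques with series at most $F\sum_{s\geq2}C_s^{\,I_s}/I_s!$. The coefficients of this series are at most $l(q)\sum_{s\geq2}1/I_s!$, which is $O(2^{-q^2/4})$ by~\eqref{eq:Id}. This is well within the required bound.

Any other vertex of $\Sigma'$ has level $1$. So it has $q-1$ blocks of degree $1$, and its blocks of higher degree are cyclic. It has either exactly one non-cyclic block, of type other than $(3,1)$, or at least two non-cyclic blocks. The equivalence classes of these vertices are cliques, and their series is at most
$$\left(\left(Z_1-w'_{(3,1)}(q)u^4\right)\frac{C_1^{\,q-2}}{(q-2)!}+Z_1^2\,\frac{(C_1+Z_1)^{q-3}}{(q-3)!}\right)F.$$
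By Lemma~\ref{lemma:Z}, we have $Z_1(1)=O(q^{-5})$ and
$$Z_1(1)-w'_{(3,1)}(q)<(q-1)^{-5}-q^{-2}(q-1)^{-3}=O(q^{-6}).$$
Also $(\gamma_1+Z_1(1))^q=O(1)$. So the factor multiplying $F$ has norm $O(q^{-4}/q!)$. The coefficients of $F$ are at most $l(q)=O(1)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Since the cyclic vertices are isolated, Lemma~\ref{lemma:graph} gives
\begin{equation}\label{eq:sandwich}
\begin{aligned}
\alpha(\Sigma)&\leq\omega(\GL_n(q))-N_n(q)\leq\alpha(\Sigma)+\theta(\Sigma'),\\
\theta(\Sigma)&\leq\chi(\GL_n(q))-N_n(q)\leq\theta(\Sigma)+\theta(\Sigma').
\end{aligned}
\end{equation}
Now apply Proposition~\ref{prop:special} and Lemmas~\ref{lemma:fn} and~\ref{lemma:rest}. We obtain the formula for $\chi$, and
$$(e-1-O(q^{-1}))\frac{\mu(q)}{q^5\,q!}\leq\frac{\omega(\GL_n(q))}{N_n(q)}-1\leq\frac{e\mu(q)+O(q)}{q^5\,q!}.$$

It remains to check that $\mu(q)/q\to\infty$. Alon, Krivelevich and Sudakov~\cite{AKS} proved that a graph of maximum degree $D$, in which every neighbourhood spans at most $D^2/f$ edges for some $2\leq f\leq D^2$, has chromatic number $O(D/\log f)$. The orthogonality graph on the points of a $4$-dimensional symplectic space has $(q+1)(q^2+1)$ vertices and degree $D=q(q+1)$. Each neighbourhood spans $(q+1)\binom q2\leq D^2/q$ edges. A largest colour class is therefore a partial ovoid whose size is at least a constant multiple of $q\log q$.
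\end{proof}

\section{The constant $c(q)$: Proof of Theorem~\ref{thm:main}}\label{sec:constant}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~$(b)$ is contained in Corollary~\ref{cor:range}.

By Theorem~\ref{thm:mero}, the poles of $\Omega$ in the disk $|u|<q^{2/3}$ are simple poles at $1$, at $q^{1/2}$ and possibly at $-q^{1/2}$. Subtracting the principal parts shows that the coefficient of $u^n$ in $\Omega$ is
$$c(q)+(b_1+(-1)^nb_2)q^{-n/2}+o(q^{-n/2}),$$
for constants $b_1\neq0$ and $b_2$ depending on $q$. Here $c(q)=l(q)h(1)>0$, with $h$ as in~\eqref{eq:h}. This proves the first sentence of Part~$(a)$.

Put $p_d=e^{-\gamma_d}E_{I_d-1}(\gamma_d)$. The first inequality in~\eqref{eq:Omegas} gives
$$h(1)\leq\prod_{d\geq1}p_d+\sum_{s\geq1}(1-p_s)\prod_{d>s}p_d=1,$$
since the sum telescopes. The inequality is strict, as one sees from the coefficient of $u^q$ in~\eqref{eq:Omegas} for $s=1$. Indeed, all vertices of $\Gamma_1(k^q)$ are cyclic with $q-1$ blocks, whereas the majorant also counts the algebras with $q$ blocks of dimension $1$. Hence $c(q)<l(q)$.

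By Theorems~\ref{thm:N} and~\ref{thm:second}, we have $c(q)=\nu(q)+O(q^{-3}/q!)$. By~\eqref{eq:l},
$$\frac{\nu(q)}{l(q)}=\prod_{d\geq1}e^{-\gamma_d}E_{I_d}(\gamma_d).$$
The factors with $d\geq2$ have product $1+O(2^{-q^2/4})$. Since $\gamma_1=1+2q^{-1}+O(q^{-2})$, the factor with $d=1$ is
$$1-e^{-\gamma_1}\frac{\gamma_1^{\,q}}{q!}\left(1+O(q^{-1})\right)=1-\frac{e+O(q^{-1})}{q!}.$$
As $l(q)=1+O(q^{-1})$, this completes the proof of Part~$(a)$.

Theorem~\ref{thm:second} gives Part~$(c)$ for all but finitely many $q$. Fix one of the remaining values. By~\eqref{eq:frames} and~\eqref{eq:norms}, the series of $(f_n^\circ)$ has the form $g/(1-u)$, with $\|g\|<\infty$ and $g(1)>0$. So Proposition~\ref{prop:special} and~\eqref{eq:sandwich} give $c(q)>\nu(q)$. The sequence $\omega(\GL_n(q))/N_n(q)-1$, for $n\geq q+2$, is therefore positive by Part~$(b)$ and has a positive limit. So it lies between two positive constants, and Part~$(c)$ follows.
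\end{proof}

We finish with the numerical bounds from Section~\ref{sec:intro}.

\begin{proposition}\label{prop:numerical}
Put $\zeta_d=d^{-1}(q^d-1)^{-5}$.
\begin{description}
\item[$(a)$] $\displaystyle\nu(q)<c(q)\leq\prod_{d\geq1}e^{-1/d}\left(E_{I_d-1}(\gamma_d)+\frac{(\gamma_d+\zeta_d)^{I_d}}{I_d!}\right)$.
\item[$(b)$] $c(2)\geq\frac{29}{28}\nu(2)$.
\item[$(c)$] $\omega(\GL_n(2))\leq\chi(\GL_n(2))<7\cdot2^{-n}|\GL_n(2)|$ for every $n$.
\end{description}
\end{proposition}
\begin{proof}
The lower bound in~$(a)$ was proved above. The $d$th factor in Proposition~\ref{prop:upper} differs from $E_{I_d}(C_d)$ by a series of norm $O(\zeta_d)$. So that product, multiplied by $1-u=\prod_de^{-u^d/d}$, has finite norm. Evaluating at $u=1$ and using Lemma~\ref{lemma:Z} gives the upper bound.

Now let $q=2$. Then every frame is plain and has $r=0$, so adjacent special vertices have the same frame by Lemma~\ref{lemma:adjacent}. If $v_1,v_2$ is a basis of $Y$ with dual basis $\psi_1,\psi_2$, then $(v_1,\psi_1)$, $(v_2,\psi_1+\psi_2)$ and $(v_1+v_2,\psi_2)$ span three pairwise non-orthogonal admissible points. With the upper bound for $\theta(\Sigma)$ in Proposition~\ref{prop:special}, this gives
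\begin{equation}\label{eq:q2}
\alpha(\Sigma)=\theta(\Sigma)=3f_n.
\end{equation}
Here $\kappa=1/12$ and $\gamma_1=6$, so $f_n/N_n(2)\to\kappa/(1+\gamma_1)=1/84$ by~\eqref{eq:frames}. Part~$(b)$ follows from~\eqref{eq:sandwich}.

For~$(c)$, the product in Proposition~\ref{prop:upper} is coefficientwise at most $G_1G_2G_3$, where
\begin{gather*}
G_1=1+C_1+Z_1,\qquad G_2=\exp\Big(\sum_{d\geq3}u^d/d\Big),\\
G_3=(1+C_2+Z_2)\exp\Big(\sum_{d\geq3}(C_d-u^d/d+Z_d)\Big).
\end{gather*}
By Lemma~\ref{lemma:Z}, we have $\|G_3\|<1.966\,e^{0.169}<7/3$. It thus suffices to show that the coefficients of $G_1G_2$ are at most $3$. Write $G_1=\sum_j g_ju^j$ and $G_2=\sum_j g'_ju^j$. We have $C_1=2u+2u^2+u^3+u^4/2+u^5/4+\cdots$ and $Z_1=u^4/4+\cdots$, with $Z_1(1)<1$. So $G_1(1)<8$, all $g_j$ are at most $2$, and $g_j\leq1$ for $j\geq3$. The recurrence $jg'_j=g'_0+\cdots+g'_{j-3}$ gives $g'_1=g'_2=0$, $g'_3=1/3$ and, by induction, $g'_j\leq1/4$ for $j\geq4$. Hence the coefficient of $u^n$ in $G_1G_2$ is at most $2$ for $n\leq2$. For $n\geq3$ it is at most
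$$\tfrac14G_1(1)+\tfrac34g_n+\tfrac1{12}g_{n-3}<2+\tfrac34+\tfrac16<3,$$
as required.
\end{proof}

Table~\ref{table:1} is obtained by evaluating the products in Parts~$(a)$ and~$(b)$, whose $d$th factors are $1+O(q^{-d})$.

\section{Concluding comments}

The smallest case outside the range $n\leq q+1$ is $\GL_4(2)$. There every non-cyclic vertex is special. Theorem~\ref{thm:N} gives $N_4(2)=3886$, and~\eqref{eq:frames} gives $f_4=105$. So by~\eqref{eq:q2},
$$\omega(\GL_4(2))=\chi(\GL_4(2))=3886+3\cdot105=4201.$$
This agrees with the description in~\cite{BGR} of the commuting graph of the isomorphic group $\mathrm{Alt}(8)$.

For general $q$, Theorem~\ref{thm:second} shows that the number
$$q^5\,q!\left(\frac{\omega(\GL_{q+2}(q))}{N_{q+2}(q)}-1\right)$$
lies between $(e-1-o(1))\mu(q)$ and $(e+o(1))\mu(q)$. For odd $q$, the best upper bound for $\mu(q)$ known to us is Tallini's bound $q^2-q+1$. The construction in~\cite{CDPS}, for odd squares $q$ prime to $3$, has size only about $q^{3/2}/3$. A formula for $\omega(\GL_n(q))$ of the kind asked for in~\cite{AIPS} would therefore have to settle this problem in finite geometry. For even $q$, where $\mu(q)$ is known, we have not been able to close the gap between the constants $e-1$ and $e$.

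\begin{thebibliography}{99}

\bibitem{AAM}
{\sc A. Abdollahi, S. Akbari, H. R. Maimani}, Non-commuting graph of a group, {\it J. Algebra} {\bf 298} (2006), 468--492.

\bibitem{AKS}
{\sc N. Alon, M. Krivelevich, B. Sudakov}, Coloring graphs with sparse neighborhoods, {\it J. Combin. Theory Ser. B} {\bf 77} (1999), 73--82.

\bibitem{AIPS}
{\sc A. Azad, M. A. Iranmanesh, C. E. Praeger, P. Spiga}, Abelian coverings of finite general linear groups and an application to their non-commuting graphs, {\it J. Algebraic Combin.} {\bf 34} (2011), 683--710. Section numbers refer to arXiv:1004.3402.

\bibitem{AP}
{\sc A. Azad, C. E. Praeger}, Maximal subsets of pairwise noncommuting elements of three-dimensional general linear groups, {\it Bull. Aust. Math. Soc.} {\bf 80} (2009), 91--104.

\bibitem{BGR}
{\sc D. Barrantes, N. Gill, J. Ram\'irez}, Abelian covers of alternating groups, arXiv:1510.05953.

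\bibitem{BKS}
{\sc I.-V. Boroja, D. Kokol Bukov\v{s}ek, N. Stopar}, Unital compressed commuting graph of $3\times3$ matrices over a finite prime field, arXiv:2602.07467.

\bibitem{BW}
{\sc J. R. Britnell, M. Wildon}, On types and classes of commuting matrices over finite fields, arXiv:1001.0811.

\bibitem{Brown1}
{\sc R. Brown}, Minimal covers of $S_n$ by abelian subgroups and maximal subsets of pairwise noncommuting elements, {\it J. Combin. Theory Ser. A} {\bf 49} (1988), 294--307.

\bibitem{Brown2}
{\sc R. Brown}, Minimal covers of $S_n$ by abelian subgroups and maximal subsets of pairwise noncommuting elements, II, {\it J. Combin. Theory Ser. A} {\bf 56} (1991), 285--289.

\bibitem{CDPS}
{\sc M. Ceria, J. De Beule, F. Pavese, V. Smaldore}, On large partial ovoids of symplectic and Hermitian polar spaces, arXiv:2203.04553.

\bibitem{DGKO}
{\sc G. Dolinar, A. Guterman, B. Kuzma, P. Oblak}, Extremal matrix centralizers, {\it Linear Algebra Appl.} {\bf 438} (2013), 2904--2910.

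\bibitem{Macdonald}
{\sc I. G. Macdonald}, {\it Symmetric Functions and Hall Polynomials}, second edition, Clarendon Press, Oxford, 1995.

\bibitem{Neumann}
{\sc B. H. Neumann}, A problem of Paul Erd\H{o}s on groups, {\it J. Aust. Math. Soc. Ser. A} {\bf 21} (1976), 467--472.

\bibitem{Pyber}
{\sc L. Pyber}, The number of pairwise non-commuting elements and the index of the centre in a finite group, {\it J. London Math. Soc.} (2) {\bf 35} (1987), 287--295.

\end{thebibliography}

\end{document}
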